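\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

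\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Log-Conformal Structures on Log Canonical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a complex projective log canonical pair of dimension $n\ge3$ with standard coefficients, carrying a logarithmic conformal tensor which is nondegenerate in codimension one. Then every $\Q$-factorial dlt modification of $(X,\Delta)$ is a simple normal crossing orbifold. If $K_X+\Delta$ is not nef, there are two possibilities. Either $(X,\Delta)$ is a finite quotient of the quadric $Q^n$, or $\lfloor\Delta\rfloor\ne0$ and every negative extremal contraction of the modification is, locally on its base, a finite quotient of a toric contraction with symmetric weights. All these local models carry log-conformal structures. In particular, a projective log canonical variety of dimension at least three with a conformal structure on its smooth locus has nef canonical class, unless it is a finite quotient of $Q^n$.
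\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model of holomorphic conformal geometry is the smooth quadric $Q^n$. Kobayashi and Ochiai \cite{KO82} determined the compact K\"ahler--Einstein manifolds with a conformal structure, and Jahnke and Radloff \cite{JR15} the projective manifolds with a flat one. Without any curvature assumption, Ye \cite{Ye94} proved that a projective manifold of dimension $n\ge3$ with a conformal structure and non-nef canonical class is $Q^n$. Orbifold points and cusps entered the subject with the work of Kobayashi and Naruki on surfaces \cite{KN88}.

Corr\^ea and Massarenti \cite{CM26} studied Ye's problem for smooth projective simple normal crossing (snc) pairs with $K_X+\Delta$ not nef. Their main theorem lists three cases: the quadric, $\PP^n$ with a hyperplane, and, in even dimension, an extremal fibration. The fibration is described over a dense open subset of the base when the base has positive dimension; the case of Picard number one is not classified. Their argument starts from a minimal rational curve meeting $X\setminus\Delta$. Such a curve need not exist, and birational contractions have to be added to the list (Example~\ref{ex:blowup}). The last section of \cite{CM26} turns to reflexive conformal structures on singular varieties, for which it gives examples but no classification.

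Here the smoothness hypothesis is removed. We allow all log canonical pairs with standard coefficients, and ask for nondegeneracy only in codimension one. The answer is expressed through the following models. Let $\C^*$ act linearly on $V=\C^{n+1}$, and let $V^+$ be the locus where some coordinate of positive weight is nonzero. Give the toric contraction $V^+/\C^*\to V/\!/\C^*$ the boundary defined by $k$ of the coordinates, not all of weight zero. The model is \emph{balanced} if the remaining $n+1-k$ weights, together with $k-1$ zeros, are symmetric about a positive number. Compatible finite quotients are also allowed (Definition~\ref{def:model}).

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a complex projective log canonical pair of dimension $n\ge3$ with standard coefficients, carrying a log-conformal structure. Let $(X',\Delta')\to(X,\Delta)$ be any $\Q$-factorial dlt modification. Then $(X',\Delta')$ is an snc orbifold, on which the structure is everywhere nondegenerate. If $K_X+\Delta$ is not nef, exactly one of the following holds:
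\begin{enumerate}
\item $X\simeq Q^n/\Gamma$ for a finite group $\Gamma\subset\Aut(Q^n)$, and $\Delta$ is the branch divisor with its standard coefficients;
\item $\lfloor\Delta\rfloor\neq0$, and every $(K_{X'}+\Delta')$-negative extremal contraction $X'\to Y$ is analytically isomorphic, near each fiber of positive dimension, to a balanced model near its central fiber.
\end{enumerate}
Conversely, the pairs in \textup{(i)} and all balanced models carry log-conformal structures.
\end{theorem}

If $(X,\Delta)$ is $\Q$-factorial and dlt, one may take $X'=X$. If in addition $\rho(X)=1$, then (ii) says that $X$ is a finite quotient of a weighted projective space with balanced weights. The minimal model program extracts no divisors, so the theorem applies to each of its steps. For $\Delta=0$ it extends Ye's theorem to all log canonical singularities.

\begin{corollary}
Let $X$ be a projective log canonical variety of dimension $n\ge3$ with an algebraic conformal structure on its smooth locus. Then $K_X$ is nef, or $X\simeq Q^n/\Gamma$ for a finite group $\Gamma$ acting freely in codimension one.
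\end{corollary}

The specialization to smooth pairs is Corollary~\ref{cor:smooth}. The description in (ii) is local on $Y$ and concerns $X'$. We do not list the possible bases $Y$, and we do not classify the pairs with $K_X+\Delta$ nef.

Since rational curves need not avoid the singularities, the proof uses connections instead of deformations of curves. Its local ingredient is a freeness theorem for reflexive sheaves with a logarithmic connection, not necessarily flat, on a dlt pair. Without boundary, the flat case is due to Greb, Kebekus and Peternell \cite{GKP16}, and maximal Cohen--Macaulay modules on simple singularities were treated by Eriksen and Gustavsen \cite{EG08}. We apply the theorem at the vertex of the cone over an extremal contraction, either to a Levi-Civita connection or to the tractor connection.

Section~\ref{sec:setup} contains the definitions and the models. Section~\ref{sec:lift} lifts the structure to a dlt modification, and Section~\ref{sec:conn} proves the freeness theorem. Section~\ref{sec:nonnef} classifies the extremal contractions. Section~\ref{sec:lc} completes the proof by showing that (ii) cannot be caused by exceptional divisors alone.

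\section{Log-conformal pairs and balanced models}\label{sec:setup}

We follow the terminology of \cite{Kol13}. Pairs have \emph{standard coefficients} unless stated otherwise: $\Delta=\sum(1-1/m_i)\Delta_i$ with $m_i\in\{2,3,\dots,\infty\}$. An open subset is \emph{big} if its complement has codimension at least two. Over a big open subset, taking the $m_i$-th root of $\Delta_i$ for each finite $m_i$ gives a smooth orbifold on which $\lfloor\Delta\rfloor$ is smooth. Its logarithmic tangent and cotangent bundles are denoted by $E=T(X,\Delta)$ and $\Omega^1(X,\Delta)$.

Sheaves on $(X,\Delta)$, their exact sequences and their connections are algebraic and are considered on this orbifold, over a big open subset. For reduced $\Delta$, sheaves are identified with their reflexive extensions, and pull-backs are reflexive. Slopes have their usual properties, as one sees on an adapted cover \cite{CP19}.

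A finite cover of pairs is \emph{quasi-\'etale} if it is \'etale on these orbifolds over a big open subset. The local index-one cover of $K_X+\Delta$ is an example, and its boundary is reduced. A pair is an \emph{snc orbifold} if it is locally the quotient of a smooth reduced snc pair by a Galois quasi-\'etale cover. These charts then define a smooth orbifold $\cX$ with coarse space $X$.

The log canonical centers of a dlt pair are its \emph{strata}, the components of intersections of components of $\lfloor\Delta\rfloor$. They are normal and inherit dlt structures \cite[Theorems 4.16 and 4.19]{Kol13}. The property of being dlt with all components of $\lfloor\Delta\rfloor$ $\Q$-Cartier passes to quasi-\'etale covers. Indeed, such a cover is \'etale over the generic points of the strata, and the preimage of each component is the reduced boundary of a plt pair, hence normal.

The smooth locus of a klt germ has finite fundamental group \cite{Bra21}, so the germ has a universal quasi-\'etale cover. By Riemann existence and Artin approximation, finite quasi-\'etale covers of the analytic, henselian and complete germs correspond to each other.

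\begin{definition}
A \emph{log-conformal structure} on $(X,\Delta)$ consists of a rank-one sheaf $N$ and a section $g$ of $\Sym^2\Omega^1(X,\Delta)\otimes N$ which is nondegenerate over a big open subset.
\end{definition}

On an snc orbifold, $N$ is a line bundle and $g$ is nondegenerate everywhere, by Hartogs' theorem. For smooth pairs this is therefore the notion of \cite{CM26}. As there, taking determinants gives
\begin{equation}\label{eq:det}
N^{\otimes n}\simeq\OO\bigl(-2(K_X+\Delta)\bigr).
\end{equation}

\begin{lemma}\label{lem:tractor}
Consider a log-conformal structure on an snc orbifold of dimension at least three.
\begin{enumerate}
\item If $N$ is trivial, then $E$ has a logarithmic connection.
\item There is a natural vector bundle $\cA$ with a logarithmic connection and a filtration with graded pieces $E^\vee$, $\mathfrak{co}(E)$, $E$, the last being a quotient of $\cA$. Every logarithmic connection on $N$ splits the filtration.
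\end{enumerate}
\end{lemma}

\begin{proof}
Koszul's formula for the Levi-Civita connection involves only $g$, $g^{-1}$, brackets of logarithmic vector fields, and their action on functions. This gives (i).

Off the boundary, let $\cA$ be the adjoint tractor bundle, that is, the second exterior power of the standard tractor bundle of \cite{BEG94}. It requires no square root of $N$. A local generator of $N$ turns $g$ into a metric and identifies $\cA$ with $E^\vee\oplus\mathfrak{co}(E)\oplus E$. In this splitting the connection is a universal expression in the metric, its inverse, the Levi-Civita connection and the Schouten tensor. Multiplying the generator by a unit $f$ changes the splitting by the exponential of a fixed multiple of $df/f\in E^\vee$. All these formulas make sense logarithmically, so they define $\cA$ along the boundary. The connection form of a connection on $N$ also changes by $df/f$, which gives the last assertion.
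\end{proof}

\begin{definition}\label{def:model}
Let $G$ be an algebraic group with central identity component $\C^*$. Let $V=\bigoplus_{i\in I}V_i\oplus V'$ be a faithful representation of dimension $n+1$, where $V_i$ is a line with coordinate $z_i$ and weight $w_i$. Assume that some $w_i\neq0$, and that $G$ acts freely at a general point of each hyperplane $\{z_i=0\}$. Let $V^+$ be the set of vectors with nonzero component of positive weight, and put
$$\phi_V:X_V=V^+/G\longrightarrow Y_V=V/\!/G .$$
The boundary $\Delta_V$ is the reduced image of the hyperplanes $\{z_i=0\}$, plus the branch divisor of $[V^+/G]\to X_V$ with its standard coefficients. This is a \emph{balanced model} if the $n$-dimensional representation
$$M=V'\oplus\C^{|I|-1},$$
with trivial action on the second summand, has a nondegenerate $G$-semi-invariant quadratic form of some weight $d>0$.
\end{definition}

For $G=\C^*$ the condition says that the weights of $M$ are symmetric about $d/2$. For $n\ge3$ it forces $V'$ to have at least two positive weights. Hence
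\begin{equation}\label{eq:curve}
\text{the stratum $\{z_i=0\text{ for all }i\in I\}$ contains a curve contracted by $\phi_V$.}
\end{equation}

\begin{proposition}\label{prop:converse}
Finite quotients of $Q^n$ and balanced models carry log-conformal structures. In a balanced model, $-(K_{X_V}+\Delta_V)$ is $\phi_V$-ample.
\end{proposition}

\begin{proof}
The conformal structure of $Q^n$ is invariant under $\Aut(Q^n)$. The logarithmic tangent bundle of $V$ is $\OO\otimes(\C^I\oplus V')$. If $w_i\ne0$, the kernel of $dz_i/z_i$ is an invariant complement to the vector field generating the $\C^*$-action. Thus $E$ is the bundle associated with $M$, and the quadratic form on $M$ defines $g$. Finally, $\det M$ has weight $nd/2>0$.
\end{proof}

In the examples $G=\C^*$, and the weights $w_i$ are written before the semicolon.

\begin{example}\label{ex:blowup}
Let $\beta:X\to A$ be the blow-up of a point of an abelian $n$-fold, with exceptional divisor $\Delta$. Then $\Omega^1_X(\log\Delta)\simeq\OO_X(\Delta)^{\oplus n}$, as observed by Druel \cite[\S2]{Dru21}. So $(X,\Delta)$ is log-conformal, and $K_X+\Delta\sim n\Delta$ is not nef. The contraction $\beta$ has weights $(-1;1,\dots,1)$. Since $X$ is not uniruled, this pair falls under none of the alternatives of \cite{CM26}.
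\end{example}

\begin{example}
The weights $(1;1,2,3)$ give $(\PP(1,1,2,3),\{z_0=0\})$, with $g=dz_1dz_3+dz_2^2$ on $\{z_0=1\}$. The weights $(1;0,1,2)$ are realized by the product of $\PP(1,1,2)$ and an elliptic curve, so singular fibrations also occur in odd dimension. The weights $(1,-1;-1,1,2)$ give a flipping contraction.
\end{example}

\section{Slopes and dlt modifications}\label{sec:lift}

\begin{lemma}\label{lem:slope}
Let $(S,B)$ be a projective log canonical pair with a fixed polarization.
\begin{enumerate}
\item If $K_S+B\equiv0$, every subsheaf $\cF$ of a tensor power of $\Omega^1(S,B)$ has degree at most zero. If moreover $S$ is $\Q$-factorial, then $-c_1(\cF)$ is pseudo-effective.
\item If $(S,B)$ is $\Q$-factorial and klt, and $-(K_S+B)$ is nef and big, then $\mu_{\max}(\Omega^1(S,B))<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Campana and P\u aun \cite[Theorem 1.3]{CP19} consider a log smooth projective pair with rational coefficients in $[0,1]$ and pseudo-effective log canonical class. They prove that all quotients of tensor powers of its orbifold cotangent bundle have nonnegative degree on movable classes. Apply this to a log resolution, with coefficient one along the exceptional divisors, and to movable classes pulled back from $S$. The total degree is zero, so (i) follows, for any rational boundary.

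For (ii), choose a rational boundary $B'\ge B$ with $(S,B')$ klt and $K_S+B'\equiv0$. Let $\cF\subset\Omega^1(S,B)\subset\Omega^1(S,B')$ have rank $p>0$ and nonnegative degree. By (i), $c_1(\cF)\equiv0$. By the base-point-free theorem $\det\cF$ is torsion, so it becomes trivial on a quasi-\'etale cover $(S_1,B_1)$. Since $\lfloor B_1\rfloor=0$, we obtain a nonzero reflexive $p$-form on $S_1$. But $S_1$ is rationally connected \cite{Zha06}, and a rationally connected klt pair has no such forms \cite[Theorem 5.1]{GKKP11}.
\end{proof}

We use the negativity lemma in the following form.

\begin{lemma}\label{lem:neg}
Let $\pi:X'\to X$ be a birational morphism of normal projective varieties with $X'$ $\Q$-factorial, and let $P\neq0$ be an effective exceptional real divisor. There are a component $F$ of $P$ and a component $\Phi$ of a general fiber of $\pi|_F$ such that $P\cdot C<0$ for a general complete intersection curve $C\subset\Phi$.
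\end{lemma}

\begin{proof}
Let $e=\dim\pi(\operatorname{Supp}P)$, and take $L$ and $H$ very ample on $X$ and $X'$. Cutting down to a surface gives $P^2\cdot(\pi^*L)^e\cdot H^{n-2-e}<0$. Choose $F$ with $P\cdot F\cdot(\pi^*L)^e\cdot H^{n-2-e}<0$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\pi:(X',\Delta')\to(X,\Delta)$ be a $\Q$-factorial dlt modification of a projective log canonical pair. Every log-conformal structure on $(X,\Delta)$ extends to one on $(X',\Delta')$.
\end{proposition}

\begin{proof}
Represent the structure by a rational section $g$ of $\Sym^2\Omega^1(X',\Delta')$, and let $Z$ be its $\Q$-divisor of zeros and poles. The divisor of $\det g$ is $nZ+P$, with $P$ effective and exceptional, and
$$nZ+P\sim_\Q2\pi^*(K_X+\Delta).$$
We must show that $P=0$. Otherwise take $F$, $\Phi$ and $C$ as in Lemma~\ref{lem:neg}, so that $Z\cdot C>0$.

At the generic point of a divisor of $F$, the pair $(X',\Delta')$ is snc or plt. In the second case, a quasi-\'etale cover on which the boundary is reduced and $F$ is Cartier is smooth there, because the preimage of $F$ is normal. So the residue sequence is available in codimension one on $F$. It shows that $\Omega^1(X',\Delta')|_\Phi$ has a filtration whose graded pieces are $\Omega^1(\Phi,\Delta_\Phi)$ and trivial sheaves. Here $\Delta_\Phi$ is the restriction of the different, and $K_\Phi+\Delta_\Phi\equiv0$. Now $g$ induces a nonzero map $\OO(Z)|_\Phi\to\Sym^2\Omega^1(X',\Delta')|_\Phi$. Lemma~\ref{lem:slope}(i) gives $Z\cdot C\le0$, a contradiction.
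\end{proof}

\section{Logarithmic connections on dlt pairs}\label{sec:conn}

A reflexive sheaf is \emph{virtually free} at a point if it becomes free on a finite quasi-\'etale cover of the germ. This is an open condition on the point.

\begin{theorem}\label{thm:free}
Let $(X,D)$ be a dlt pair with $D$ reduced and all components of $D$ $\Q$-Cartier. Let $\cE$ be a reflexive sheaf which is locally free at the generic points of the strata and has a connection with logarithmic poles along $D$. Then $\cE$ is virtually free at every point.
\end{theorem}

The proof begins with two lemmas on passing from a divisor to its neighborhood. For a function $t$ on $Z$, write $Z_0$ for its zero scheme and $\cE_0=(\cE|_{Z_0})^{\vee\vee}$. A \emph{relative connection} is a connection along the fibers of $t$. Recall that a derivation which lifts to a coherent module preserves its Fitting ideals. So the non-free locus of a sheaf is invariant under the vector fields along which it has a connection.

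\begin{lemma}\label{lem:duval}
Let $t:(Z,\eta)\to(\C,0)$ be a flat analytic germ such that $Z_0=\C^2/\Lambda$ is smooth or Du Val. Let $\cE$ be a reflexive sheaf with a relative connection. Write the pull-back of $\cE_0$ to $\C^2$ as $\OO\otimes\rho$, with $\rho$ a representation of $\Lambda$. After a base change $t=s^e$, the cover $\C^2/\ker\rho\to Z_0$ is the special fiber of a quasi-\'etale cover of $Z$ on which $\cE$ is free.
\end{lemma}

\begin{proof}
\emph{Step 1: a small modification.} After base change, the family is induced by an arc $b$ in the Cartan algebra of the root system of $Z_0$. It has a simultaneous minimal resolution, in which the curve attached to a root $\alpha$ survives exactly where $\alpha(b)=0$; see \cite[Theorem 1]{KM92}. After applying an element of the Weyl group, the roots vanishing identically on $b$ are generated by simple roots. Contract the corresponding families of curves.

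We obtain a proper map $p:\widetilde Z\to Z$ which is an isomorphism away from $\eta$, with $\dim p^{-1}(\eta)\le1$. Each singular point of $\widetilde Z_0$ persists with the same type in the nearby fibers. So $\widetilde Z$ is locally trivial over the disc, and is the coarse space of an orbifold $\cZ$ smooth over the disc.

The relative connection extends to the reflexive pull-back $\widetilde\cE$ of $\cE$ to $\cZ$. The non-free locus of $\widetilde\cE$ is discrete and invariant under vertical vector fields, hence empty. Thus $\widetilde\cE_0$ is a vector bundle with a regular connection on $\cZ_0$.

\smallskip
\emph{Step 2: monodromy.} Take a small disc in $\cZ_0$ transverse to an exceptional curve at a general point. Its boundary determines an element $\lambda\in\Lambda$. After a finite base change, the disc lifts to an arc through the origin of $\C^2$. The connection on $\OO\otimes\rho$ is regular at the origin, by Hartogs' theorem. Horizontal sections along the arc are determined by their values at the origin, so the monodromy around the puncture is conjugate to $\rho(\lambda)^{\pm1}$. This monodromy is trivial by Step~1, so $\lambda\in\ker\rho$. Moreover, the horizontal sections generate both $\widetilde\cE_0$ and $\OO\otimes\rho$ along the arc.

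By purity, $\C^2/\ker\rho$ therefore defines a finite \'etale cover $\cZ'_0\to\cZ_0$, and a basis of $\rho$ is a frame of the pull-back of $\widetilde\cE_0$.

\smallskip
\emph{Step 3: extension.} Finite \'etale covers of the germs of $\cZ_0$ and $\cZ$ along their common compact fiber over $\eta$ are the same. So $\cZ'_0$ extends to a cover $\cZ'\to\cZ$. The Stein factorization $p':\cZ'\to Z'$ over $Z$ gives a quasi-\'etale cover $Z'\to Z$. The pair $(Z',Z'_0)$ is plt, so $Z'_0$ is normal and equals $\C^2/\ker\rho$. This singularity is rational, so $R^1p'_*\widetilde\cE_0=0$. Nakayama's lemma gives $R^1p'_*\widetilde\cE=0$. Hence the frame lifts to $\cZ'$, and $\cE$ is free on $Z'$.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $Z$ be a normal variety, $t$ a function such that $Z_0$ is a klt Gorenstein divisor, and $\cE$ a reflexive sheaf on $Z$. Assume that at each point $\eta$ of codimension two in $Z_0$, either $Z_0$ is regular and $\cE$ is locally free, or $\cE$ has a relative connection near $\eta$. If $\cE_0$ is virtually free at $z\in Z_0$, so is $\cE$.
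\end{lemma}

\begin{proof}
We follow Grothendieck's method for Lefschetz theorems. Pass to an affine \'etale neighborhood of $z$. We may assume that there is a Galois quasi-\'etale cover $Z'_0\to Z_0$ on which $\cE_0$ is equivariantly isomorphic to $\OO\otimes\rho$, for a representation $\rho$ of the Galois group. Dividing by $\ker\rho$, we may take $\rho$ faithful.

Let $U\subset Z_0$ be the big open subset where $Z_0$ is regular and $\cE$ is locally free. Over $U$ the cover lifts uniquely to each thickening $\{t^{m+1}=0\}$. Let $\cB_m$ be the direct image from $U$ of the structure sheaf of this lift, and let $\cF_m$ be the direct image from $U$ of $\cE\otimes\cB_m$. There are exact sequences of coherent sheaves
\begin{equation}\label{eq:thick}
0\to\cB_0\to\cB_m\to\cB_{m-1},\qquad 0\to\cF_0\to\cF_m\to\cF_{m-1},\qquad\text{with }\cF_0\simeq\cB_0^{\oplus r}.
\end{equation}

We claim that the last maps are surjective at every point $\eta$ of codimension two in $Z_0$. This is clear if $\eta\in U$. Otherwise, it may be checked after a flat base change whose image contains $\eta$. Pass to the geometric generic fiber of a general projection to an affine space of dimension $\dim\overline{\{\eta\}}$, and identify its ground field with $\C$. We are then in the situation of Lemma~\ref{lem:duval}. After the base change of that lemma, $\cB_m$ is a product of copies of $\OO_{Z'}/(t^{m+1})$, because $\rho$ is faithful and $Z'$ is Cohen--Macaulay. Likewise $\cF_m$ is the reduction of a fixed free module. The claim follows.

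So the maps are surjective off a closed set $\Sigma\subset Z_0\setminus U$ of codimension at least three. Since $Z'_0$ is klt, $\cB_0$ is Cohen--Macaulay, and $H^1(Z_0\setminus\Sigma,\cB_0)=0$. Therefore the maps in \eqref{eq:thick} are surjective on global sections.

It follows that $B=\varprojlim H^0(\cB_m)$ is finite over the $t$-adic completion of $\OO(Z)$, has no $t$-torsion, and satisfies $B/tB=\OO(Z'_0)$. In particular $B$ is normal. Also $\varprojlim H^0(\cF_m)\simeq B^{\oplus r}$. Along $U$, the algebra $B$ is \'etale and the natural map $\cE\otimes B\to B^{\oplus r}$ is an isomorphism. Every divisor of the completion meets $Z_0$ in codimension at most one, hence meets $U$. So both properties hold in codimension one, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix $x\in X$. After an \'etale localization and a quasi-\'etale cover, $X$ is affine, $K_X\sim0$, and $D=D_1+\dots+D_k$ with $x\in D_i=\dv(t_i)$. We may assume $\dim X\ge2$. We use induction on $k$, and treat $k=0$ in the first three steps.

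\smallskip
\emph{Step 1: degeneration to a cone.} Take a Koll\'ar component $S$ over $x$, with valuation ideals $\mathfrak a_j$, and set $Z=\Spec\bigoplus_{j\in\Z}\mathfrak a_jt^{-j}$; see \cite[\S1.1 and \S2.4]{LX20}. This is a normal variety with a $\C^*$-action for which $t$ has weight $-1$, and $Z\setminus Z_0=X\times\C^*$. The fiber $Z_0$ is a klt cone with vertex $o$. In codimension one it is a principal $\C^*$-bundle over the orbifold of a klt log Fano pair $(S,B)$. Since $Z_0$ is prime and principal, $K_Z\sim0$, so $Z_0$ is Gorenstein.

Equivariant reflexive sheaves on $Z_0$ are sheaves on $(S,B)$. Compute their slopes with a polarization of a small $\Q$-factorialization of $S$, and let $\delta>0$ be the degree of $\OO(1)$. The sheaf $\cW=\Omega^1_{Z_0}$ fits into an exact sequence $0\to\Omega^1(S,B)\to\cW\to\OO\to0$. By Lemma~\ref{lem:slope}(ii),
\begin{equation}\label{eq:W}
\mu_{\max}(\cW)\le0,\qquad\mu_{\max}(\textstyle\bigwedge^2\cW)<0.
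\end{equation}

\smallskip
\emph{Step 2: choice of an extension.} We use the Hecke transforms of Chen and Sun \cite{CS20}; compare also \cite{Had26}. Consider the equivariant reflexive extensions $\cE_Z$ to $Z$ of the pull-back of $\cE$ to $X\times\C^*$. Let $\mu_1>\dots>\mu_l$ be the Harder--Narasimhan slopes of $\cE_0$. They lie in a discrete set, so we may choose $\cE_Z$ with $\mu_1-\mu_l$ minimal.

Suppose that $\mu_1-\mu_l\ge\delta$. Let $\cF\subset\cE_0$ be the maximal destabilizing subsheaf, and let $\cE'\subset\cE_Z$ be its preimage. Then
$$0\to(\cE_0/\cF)(1)\to\cE'_0\to\cF\to0$$
is exact. So the slopes of $\cE'_0$ lie between $\mu_l+\delta$ and $\max(\mu_1,\mu_2+\delta)$, contrary to minimality. Hence $\mu_1-\mu_l<\delta$.

The connection of $\cE$ gives an invariant relative connection on $\cE_Z$ away from $Z_0$. A pole of order $j\ge1$ along $Z_0$ would have as leading term a nonzero linear map $\cE_0\to(\cE_0\otimes\cW)(-j)$. By \eqref{eq:W} this would force $\mu_l\le\mu_1-j\delta$. So there is no pole, and $\cE_0$ has an invariant connection.

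\smallskip
\emph{Step 3: flatness on the cone.} Each indecomposable equivariant summand $\cG$ of $\cE_0$ inherits an invariant connection $\nabla$ by projection. Let $\xi$ generate the action, and let $L_\xi$ be the Lie derivative. The invariant endomorphism $\nabla_\xi-L_\xi$ has constant characteristic polynomial, hence a single eigenvalue $a$. Every $\nabla$-stable equivariant subsheaf of $\cG$ then has slope $a\delta$, by the residue theorem for its determinant on a general curve.

The second fundamental form $\cF\to(\cG/\cF)\otimes\cW$ of the maximal destabilizing subsheaf of $\cG$ vanishes by \eqref{eq:W}. So $\cG$ is semistable. Its curvature is an invariant section of $\End\cG\otimes\bigwedge^2\cW$, and vanishes by \eqref{eq:W} again.

Thus $\cE_0$ admits a flat connection, and is free on the universal quasi-\'etale cover of $(Z_0,o)$. By Lemma~\ref{lem:deform}, $\cE_Z$ is virtually free at $o$. The closure of $\{x\}\times\C^*$ contains $o$, so $\cE_Z$ is virtually free at some point $(x,t)$. Quasi-\'etale covers of that germ are pulled back from $(X,x)$. Hence $\cE$ is virtually free at $x$.

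\smallskip
\emph{Step 4: the boundary.} Let $k\ge1$. The divisor $D_1$ is klt and Gorenstein, and $(D_1,(D-D_1)|_{D_1})$ is dlt. Restricting the connection to the kernel of $dt_1/t_1$ gives a logarithmic connection on $(\cE|_{D_1})^{\vee\vee}$. This sheaf is virtually free by induction.

It remains to check the hypothesis of Lemma~\ref{lem:deform} for $t=t_1$ at a point $\eta$ of codimension two in $D_1$. If $\eta$ lies on no other $D_i$, then $\cE$ has a relative connection near $\eta$. Otherwise, say $\eta\in D_2$. Then $\eta$ has codimension one in the normal complete intersection $D_1\cap D_2$, so $D_1$ and $X$ are regular at $\eta$. If $\eta$ lies on a third component, it is the generic point of a stratum, and $\cE$ is locally free there by assumption. If not, the non-free locus near $\eta$ is a union of strata of codimension at least three, hence empty.
\end{proof}

\begin{corollary}\label{cor:snc}
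Let $(X,D)$ be as in Theorem~\ref{thm:free}. If $T(X,D)$ has a logarithmic connection, then $(X,D)$ is an snc orbifold. Consequently, every $\Q$-factorial dlt log-conformal pair of dimension at least three is an snc orbifold.
\end{corollary}

\begin{proof}
Pass to a local cover on which $T(X,D)$ is free and the components $D_1,\dots,D_k$ through the given point are Cartier. Their intersection $W$ is klt, and $T(X,D)|_W\simeq T_W\oplus\OO_W^{\oplus k}$. A klt variety with locally free tangent sheaf is smooth \cite[Theorem 6.1]{GKKP11}. Since $W$ is cut out by the regular sequence $t_1,\dots,t_k$, the pair is snc.

In a log-conformal pair, $N$ is locally torsion by \eqref{eq:det}. On a local cover with reduced boundary and trivial $N$, Lemma~\ref{lem:tractor}(i) provides the connection over a big open subset.
\end{proof}

\section{Classification when \texorpdfstring{$K_X+\Delta$}{K+Delta} is not nef}\label{sec:nonnef}

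In this section $(X,\Delta)$ is a projective $\Q$-factorial dlt log-conformal pair of dimension $n\ge3$. Let $\cX$ be its orbifold and let $D_i$ be the components of $\lfloor\Delta\rfloor$. Let $\phi:X\to Y$ be the contraction of a $(K_X+\Delta)$-negative extremal ray $R$. Fix $y\in Y$ with $\dim\phi^{-1}(y)>0$, and restrict to a small affine neighborhood of $y$.

Choose a rational $n$-form $\omega$, put $A=-(\dv\omega+\Delta)$, and define
$$\widehat X=\Spec\bigoplus_{k\in\Z}H^0(X,\lfloor kA\rfloor)\,s^k .$$
The algebra is finitely generated by \cite{BCHM10}, because $X$ is of Fano type over $Y$. Let $\widehat X^+$ be the open subset where some function of positive weight is nonzero. Since $A$ is $\phi$-ample, $\widehat X^+=\Spec_X\bigoplus\OO_X(\lfloor kA\rfloor)$. It has the same functions as the normal affine variety $\widehat X$, so it is big. In codimension one, the projection $q:\widehat X^+\to X$ is a principal $\C^*$-bundle over $\cX$.

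Let $\widehat D_i$ be the closure of $q^{-1}(D_i)$, and let $\widehat D=\sum\widehat D_i$. The form $\Omega=\omega\wedge ds$ has weight one and divisor $-\widehat D$.

\begin{lemma}\label{lem:cone}
The pair $(\widehat X,\widehat D)$ is dlt. A positive multiple of $\widehat D_i$ is the divisor of a homogeneous function $f_i$ whose weight has the sign of $D_i\cdot R$. There is a fixed point $o\in\widehat X$ over $y$.
\end{lemma}

\begin{proof}
Each $D_i$ is $\Q$-linearly equivalent to a multiple of $A$, since $R$ is extremal. This gives $f_i$. If the closed orbit over $y$ were not a point, a multiple of $A$ would be trivial near $\phi^{-1}(y)$, which is impossible.

\'Etale locally, $\widehat X^+$ is the product of $\C^*$ and the index-one cover of $(X,\Delta)$, so the pair is dlt there. Take a general function $h=h_0s^k$ with $k>0$ divisible, and write $\dv h_0+kA=kH$. Then $(X,\Delta+H)$ is log canonical. The pluricanonical form
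$$\Omega^{\otimes k}/h=h_0^{-1}(\omega\wedge ds/s)^{\otimes k}$$
defines the pair $(\widehat X,\widehat D+\frac1k\dv h)$. It also defines the product of $(X,\Delta+H)$ and $(\PP^1,0+\infty)$, which is log canonical and proper over $Y$. Every divisor over $\widehat X$ has a center on this product, and has the same discrepancy for both pairs. So the first pair is log canonical. As $h$ vanishes on $\widehat X\setminus\widehat X^+$, this set contains no log canonical center of $(\widehat X,\widehat D)$.
\end{proof}

Let $(\widetilde X,\widetilde o)\to(\widehat X,o)$ be the universal quasi-\'etale cover, with group $\Gamma$. The lifts of the action of the unit circle form a compact group $K$, an extension of the circle by $\Gamma$. Its complexification $G$ has central identity component $G^0\simeq\C^*$.

A $K$-finite holomorphic germ at the origin of a representation is a combination of polynomials with invariant holomorphic coefficients. So it extends to a saturated neighborhood. Using an equivariant embedding, we may therefore regard $\widetilde X$ as a $G$-space covering the part of $\widehat X$ over an analytic neighborhood of $y$. Over that neighborhood, $X=\widetilde X^+/G$ and $Y=\widetilde X/\!/G$.

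Let $I$ index the divisors $\widehat D_i$ through $o$; the other $D_i$ miss $\phi^{-1}(y)$. Torsion divisor classes are trivial on the germ $\widetilde X$. Hence the preimage of $\widehat D_i$ has a semi-invariant equation $z_i$, and the pull-back of $N$ is free by \eqref{eq:det}.

\subsection*{The case where some $D_i\cdot R\ne0$}

\begin{proposition}\label{prop:caseI}
In this case $\phi$ is isomorphic over a neighborhood of $y$ to a balanced model, with $\cX$ corresponding to $[V^+/G]$.
\end{proposition}

\begin{proof}
The invariant form $df_i/f_i$ takes a nonzero constant value on the generator $\xi$ of the action. It gives an equivariant splitting
$$T(\widehat X,\widehat D)\simeq q^*E\oplus\OO\xi .$$
On $\widetilde X$ the logarithmic tangent sheaf thus has a nondegenerate symmetric form with values in $\OO$, and hence a logarithmic connection. By Lemma~\ref{lem:cone} and Corollary~\ref{cor:snc}, the germ $\widetilde X$ is smooth and the $z_i$ are part of a coordinate system. Averaging over $K$ completes them to linear coordinates. This identifies $\widetilde X$ with a neighborhood of $0$ in a representation $V=\bigoplus_{i\in I}V_i\oplus V'$, with some $w_i\ne0$.

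The pull-back of $E$ is a direct summand of $\OO\otimes(\C^I\oplus V')$ with trivial complement. So it is a vector bundle with fiber $M$ at $0$. By Hartogs' theorem $g$ is nondegenerate at $0$, and gives a semi-invariant quadratic form on $M$, of some weight $d$. Finally, $nd/2$ is the weight of $\det M$. This is the weight of $\Omega$, which is positive.
\end{proof}

\subsection*{The case where all $D_i\cdot R=0$}

\begin{proposition}\label{prop:caseII}
In this case, which includes $\lfloor\Delta\rfloor=0$, the pair $(X,\Delta)$ is a finite quotient of $Q^n$.
\end{proposition}

\begin{proof}
By purity, $[\widetilde X^+/G^0]$ agrees in codimension one with a finite \'etale Galois cover $\cX_1$ of $\cX$ over a neighborhood of $y$. The $z_i$ have weight zero, so they are functions on $\cX_1$. Their common zero locus $W$ is smooth and contains the fiber over $y$. The forms $dz_i/z_i$ give a splitting $E|_W=T_W\oplus\OO^{\oplus I}$.

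By Lemma~\ref{lem:cone} and Theorem~\ref{thm:free}, the pull-back of $\cA$ to the germ $\widetilde X$ is free. It has a basis of $G^0$-weight vectors. So on $\cX_1$ the bundle $\cA$ is a sum of line bundles associated with characters of $G^0$. Each summand inherits a logarithmic connection, hence a regular connection on $W$. It thus has degree zero on contracted curves, and its character is trivial. Therefore $\cA$ is trivial on $\cX_1$, and its quotient $E$ is globally generated.

The isotropy groups of $\cX_1$ consequently act trivially on $E$, and they fix the $z_i$. So they are trivial, and $X_1=\cX_1$ is a manifold. Let $W\to Y_1$ be the Stein factorization of $W\to Y$. Vector fields on $W$ descend to $Y_1$, and their flows move any point of $W$ to a general one. By generic smoothness, $W\to Y_1$ is a submersion of manifolds. For a fiber $F$ over $y$ of positive dimension we obtain
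$$0\to T_F\to E|_F\to\OO_F^{\oplus b}\to0,\qquad b=n-\dim F .$$

We now use the duality argument of \cite{CM26}. The isomorphism $E\simeq E^\vee\otimes N$ gives an inclusion $N|_F^{\oplus b}\subset E|_F$. It lands in $T_F$, because $N|_F$ is ample. Suppose that $b>0$. Then $\dim F\ge2$, since $b\le\dim F$ and $n\ge3$. Wahl's theorem \cite{Wah83} on ample invertible subsheaves of the tangent bundle shows that $F$ is a projective space and $N|_F\simeq\OO(1)$. On a line, $E$ has the subbundle $\OO(2)$, and by duality the quotient $\OO(-1)$. This contradicts global generation.

So $b=0$. Then $Y$ is a point, the boundary of $X_1$ is empty, and $X_1$ is a Fano manifold with a conformal structure. By Ye's theorem, $X_1\simeq Q^n$.
\end{proof}

A finite quotient of $Q^n$ is klt and has Picard number one. So the two propositions give the following statement.

\begin{theorem}\label{thm:dlt}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt log-conformal pair of dimension $n\ge3$ with $K_X+\Delta$ not nef. Either it is a finite quotient of $Q^n$, or every negative extremal contraction is a balanced model near each fiber of positive dimension. The two cases exclude each other.\qed
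\end{theorem}

\begin{corollary}\label{cor:smooth}
If $X$ is smooth and $\Delta$ is reduced and snc, each negative extremal contraction $\phi:X\to Y$ is of one of the following types:
\begin{enumerate}
\item $(X,\Delta)$ is $(Q^n,0)$ or $(\PP^n,H)$;
\item $n=2m$, $Y$ is smooth of dimension $m+1-s$ with $1\le s\le m+1$, and $\phi$ is a $\PP^{m+s-1}$-bundle over all of $Y$, whose horizontal boundary cuts $s$ hyperplanes in general position on every fiber;
\item $\phi$ is birational, with exceptional locus contained in $\Delta$.
\end{enumerate}
In particular, the Picard-rank-one case of \cite{CM26} consists of $(\PP^{2m},H_1+\dots+H_{m+1})$ alone.
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:caseI} we now have $\cX=X$. So $G$ acts freely on $V_{>0}\setminus\{0\}$, where $V_{>0}$ is the part of positive weight. Hence all positive weights equal one. Every element of $G$ has an eigenvector in $V_{>0}$, so $G=\C^*$.

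The weights of $M$ are at most one and symmetric about $d/2>0$. There are two possibilities. If $d=2$, all weights of $M$ equal one and $|I|=1$. If $d=1$, then $n=2m$ and $M$ has each of the weights $0$ and $1$ with multiplicity $m$. In both cases $V'$ has no negative weight. If some $w_i<0$, we get (iii). Otherwise $d=2$ gives $(\PP^n,H)$, and $d=1$ gives (ii) with $s=\#\{i:w_i=1\}$.
\end{proof}

\section{Log canonical pairs without reduced boundary}\label{sec:lc}

\begin{theorem}\label{thm:lc}
Let $(X,\Delta)$ be a projective log canonical log-conformal pair of dimension $n\ge3$ with $\lfloor\Delta\rfloor=0$. If $K_X+\Delta$ is not nef, then $(X,\Delta)$ is a finite quotient of $Q^n$.
\end{theorem}

Fix a $\Q$-factorial dlt modification $\pi:(X',\Delta')\to(X,\Delta)$. It is a log-conformal snc orbifold by Proposition~\ref{prop:lift} and Corollary~\ref{cor:snc}. Strata and their fibers are given the induced orbifold structures. All components $F_i$ of $\lfloor\Delta'\rfloor$ are $\pi$-exceptional.

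Let $\xi_i\in H^0(F_i,E)$ be the section $z\partial_z$, where $z$ is a local equation of $F_i$. The residue of a logarithmic connection along $F_i$ is $\Res_i=\nabla_{\xi_i}$. We use the bundle $\cV=\bigoplus_p\bigwedge^p\cA$ with its induced connection. For a stratum $W$, put $I(W)=\{i:W\subset F_i\}$ and
$$\chi_W(x,v)=\det\Bigl(x-\sum_{i\in I(W)}v_i\Res_i\ \Big|\ \cV|_W\Bigr),\qquad v\in\C^{I(W)} .$$
This polynomial has constant coefficients, because $W$ is compact and connected. Let $L(W)$ be the set of linear forms $\ell=\sum\ell_iv_i$ such that $x-\ell(v)$ divides $\chi_W$. It is finite and contains $0$.

Call $W$ \emph{minimal} if no smaller stratum has the same image in $X$. We show that $L(W)=\{0\}$ for every minimal $W$, and that a balanced contraction would violate this.

\begin{lemma}\label{lem:toric}
Let $T$ be a stratum and $\Phi$ a component of a general fiber of $\pi|_T$. Then $\cV|_\Phi$ is numerically flat. Moreover, there are a connected finite \'etale cover $\Phi_1\to\Phi$, a vector space $\fn$ and a linear map $\Theta:\fn\to\End(\cV|_{\Phi_1})$ with the following properties.
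\begin{enumerate}
\item For each $i$ and each component $D$ of the preimage of $F_i$ in $\Phi_1$, there is $e_{i,D}\in\fn$ with $\Theta(e_{i,D})|_D=\Res_i$. For $i\in I(T)$ we have $D=\Phi_1$, and write $e_i$.
\item Let $W\subset T$ be minimal with $\pi(W)=\pi(T)$. At any point of $\Phi_1$ over $W$, the vectors $e_{i,D}$ with $D$ through that point form a basis of $\fn$. In this basis, $\chi_W(x,v)=\det(x-\Theta(v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: numerical flatness.} We have $K_\Phi+\Delta_\Phi\equiv0$ and $N|_\Phi\equiv0$. Let $E_\Phi\subset E|_\Phi$ be the subbundle of vector fields tangent to $\Phi$. The quotient is trivial, and there is an exact sequence
$$0\to\OO^{\oplus I(T)}\to E_\Phi\to T(\Phi,\Delta_\Phi)\to0 .$$
By Lemmas~\ref{lem:tractor} and~\ref{lem:slope}(i), $-c_1(\cF)$ is pseudo-effective for every $\cF\subset\cA|_\Phi$. Since $c_1(\cA)=0$, the bundle $\cA|_\Phi$ is semistable, and its direct summands have numerically trivial determinant. This holds for the general fibers of all strata.

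Up to sign, the Atiyah class of a bundle with a logarithmic connection is the sum of the Gysin images of its residues \cite[Appendix B]{EV86}. Flatness is not needed: one just compares the connection with local regular ones. Let $\cA_{i,\lambda}\subset\cA|_{F_i}$ be the generalized eigenbundles of $\Res_i$. On a curve, a nilpotent endomorphism pairs to zero with the Atiyah class, as one sees from its kernel filtration. Hence, for every surface $\Sigma$,
$$2\operatorname{ch}_2(\cA)\cdot\Sigma=-\sum_{i,\lambda}\lambda\,c_1(\cA_{i,\lambda})\cdot(F_i\cdot\Sigma).$$
The components of $F_i\cap\Phi$ are components of general fibers of strata. So the right side vanishes for $\Sigma\subset\Phi$.

A semistable bundle with numerically trivial $c_1$ and $\operatorname{ch}_2$ is an iterated extension of unitary flat bundles; see \cite[Theorem 2]{Sim92}, and \cite{Sim11} for orbifolds. This applies to $\cA|_\Phi$. Consequently $\cV|_\Phi$, $E|_\Phi$, $E_\Phi$ and $T(\Phi,\Delta_\Phi)$ are numerically flat.

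\smallskip
\emph{Step 2: toric structure.} Apply Selberg's lemma to the unitary representations just found. It gives a finite \'etale cover $\Phi_1$ whose isotropy groups act trivially on $\cA$, hence on $E_\Phi$ and $T(\Phi,\Delta_\Phi)$. These groups then act only on the boundary coordinates, diagonally. So the coarse space of $\Phi_1$ is toroidal, and the bundles descend to it. A toroidal resolution $\Phi_2$ is a projective snc pair with numerically flat logarithmic tangent bundle.

By Druel and Lo Bianco \cite[Corollary 1.7]{DLB22}, such a pair is a locally trivial fibration over a finite \'etale quotient $S$ of an abelian variety, whose fibers are toric varieties with their toric boundary. Since $S$ contains no rational curves, the fibration descends to a map $a:\Phi_1\to S$. Numerically flat bundles on toric manifolds are trivial, so $\cV$ and $E_\Phi$ are pulled back from $S$. The strata of $\Phi_1$ containing no smaller stratum have coarse spaces \'etale over $S$. After an \'etale base change, one of them is a section.

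The kernel of the surjection $E_\Phi\to a^*T_S$ is pulled back from $S$. Along each of these smallest strata, the sections $\xi_i$ of the divisors containing it form a basis of the kernel. So the kernel is trivial; write it as $\fn\otimes\OO$. Each $\xi_i|_D$ is a section of $\fn\otimes\OO_D$, hence a constant $e_{i,D}$. For $v\in\fn$, the operator $\nabla_v$ is $\OO_S$-linear on $a_*\cV$, and defines an endomorphism $\Theta(v)$ of $\cV=a^*a_*\cV$. This gives (i). The smallest strata of $\Phi_1$ are exactly those lying over the minimal strata $W\subset T$ with $\pi(W)=\pi(T)$. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:nolinear}
If $W$ is a minimal stratum, then $L(W)=\{0\}$.
\end{lemma}

\begin{proof}
Let $r_i$ be the maximum of $|\ell_i|$ over all minimal $W\subset F_i$ and all $\ell\in L(W)$. Fix a minimal stratum $W_i\subset F_i$ with $\pi(W_i)=\pi(F_i)$. We first show that the maximum is attained on $W_i$.

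Let $W\subset F_i$ be minimal. Apply Koll\'ar's theorem on $\PP^1$-links \cite[Theorem 4.40]{Kol13} to the Stein factorization of $\pi|_{F_i}$, at the image of the generic point of $W$. It gives a chain of minimal strata from $W$ to some $W'\subset W_i$, in which consecutive members lie in a stratum $T\subset F_i$ with the same image as both. By Lemma~\ref{lem:toric}(ii), the set $\{\ell_i:\ell\in L(\,\cdot\,)\}$ is constant along the chain. Finally, elements of $L(W')$ restrict to elements of $L(W_i)$. This proves the assertion.

Suppose that $P=\sum r_iF_i\ne0$. Take a component of $P$, say $F_1$, a fiber $\Phi$ and a curve $C$ as in Lemma~\ref{lem:neg}. Apply Lemma~\ref{lem:toric} to $T=F_1$. There is a linear form $\ell$ on $\fn$ with $|\ell(e_1)|=r_1$ such that $x-\ell(v)$ divides $\det(x-\Theta(v))$, say with multiplicity $k$. Every $D$ contains a smallest stratum of $\Phi_1$, so $|\ell(e_{j,D})|\le r_j$ for all $j$ and $D$.

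For general $v\in\fn$, let $\Pi$ be the projector onto the generalized eigenbundle of $\Theta(v)$ with eigenvalue $\ell(v)$. Differentiating the sum of the eigenvalues of $\Theta(v+\epsilon u)$ near $\ell(v)$ gives
$$\operatorname{tr}\bigl(\Pi\,\Theta(u)\bigr)=k\,\ell(u)\qquad(u\in\fn).$$
So the determinant of this eigenbundle has a connection along $E_\Phi$ with residues $k\ell(e_{j,D})$. It is numerically trivial, because the eigenbundle is a summand of a numerically flat bundle. The residue formula on the preimage $C_1$ of $C$ gives
$$\ell(e_1)\,F_1\cdot C_1+\sum_{j\ne1}\sum_D\ell(e_{j,D})\,D\cdot C_1=0 .$$
Here $D\cdot C_1\ge0$. Hence $r_1|F_1\cdot C|\le\sum_{j\ne1}r_j\,F_j\cdot C$, which contradicts $P\cdot C<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
If $(X',\Delta')$ is a finite quotient of $Q^n$, then $\rho(X')=1$ and $\pi$ is an isomorphism. Suppose that it is not. By Theorem~\ref{thm:dlt} and \eqref{eq:curve}, there is a stratum on which $K_{X'}+\Delta'$ is not nef. Let $W$ be such a stratum of least dimension. Since $K_{X'}+\Delta'$ is pulled back from $X$, the stratum $W$ is minimal.

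Let $X''\to W$ be the fiber product of the orbifold bundles $\PP(\OO\oplus\OO(F_i)|_W)$, $i\in I(W)$. Give it the boundary formed by the zero and infinity divisors and the pull-back of the boundary of $W$. Its coarse space is a projective $\Q$-factorial dlt pair of dimension $n$. As a Lie algebroid, $E|_W$ is the sheaf of torus-invariant logarithmic vector fields on $X''$. So $g|_W$ defines a log-conformal structure on $X''$, whose tractor connection is pulled back from $\cA|_W$. Along each torus-fixed section, the residues are $\pm\Res_i$, $i\in I(W)$.

The log canonical class of $X''$ is the pull-back of $(K_{X'}+\Delta')|_W$, so it has a negative extremal ray. Degenerate a curve of this ray by the torus action. Curves in the fibers over $W$ have degree zero, so the ray contains a curve lying in a fixed section. The reduced boundary of $X''$ is nonempty, so by Theorem~\ref{thm:dlt} the contraction is a balanced model near the fiber containing this curve. The stratum in \eqref{eq:curve} lies in the section. By the choice of $W$, it is open in the section. Thus the index set $I$ of the model is $I(W)$.

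Near this fiber $N$ is $\Q$-linearly equivalent to a multiple of a boundary component, so it has a logarithmic connection. By Lemma~\ref{lem:tractor}(ii), $\cA\simeq E^\vee\oplus\mathfrak{co}(E)\oplus E$ there. Hence the pull-back of $\cA$ to $V^+$ extends across $0\in V$ as an equivariant bundle with an invariant logarithmic connection. Its fiber at $0$ contains $M$, so it has a nonzero weight space $U$ of weight $u\ne0$.

The residues at $0$ are invariant, so they preserve $U$. As the connection is pulled back from the quotient, $\nabla_\xi=L_\xi$. Evaluating at $0$ shows that $\sum_{i\in I}w_i\Res_i$ acts on $U$ by the scalar $\pm u$. The line $\det U$ is therefore a common eigenline of the residues of $\cV$, and defines a linear form $\ell$ with $\ell(w)\neq0$. The characteristic polynomial of the residues is constant along $\{z_i=0\text{ for all }i\in I\}$. So $L(W)\ne\{0\}$, contradicting Lemma~\ref{lem:nolinear}.
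\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Proposition~\ref{prop:lift} and Corollary~\ref{cor:snc}. If $K_X+\Delta$ is not nef, apply Theorem~\ref{thm:dlt} to $(X',\Delta')$. In its first case $\rho(X')=1$, so $X'=X$ and (i) holds. In its second case $\lfloor\Delta'\rfloor\neq0$, so $(X,\Delta)$ is not klt and is not a quotient of $Q^n$. Theorem~\ref{thm:lc} then gives $\lfloor\Delta\rfloor\ne0$, and (ii) holds. The converse is Proposition~\ref{prop:converse}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BEG94]{BEG94} T.~N. Bailey, M.~G. Eastwood, A.~R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C.~D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

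\bibitem[Bra21]{Bra21} L. Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem[CP19]{CP19} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[CS20]{CS20} X. Chen, S. Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020); arXiv:1808.02172.

\bibitem[CM26]{CM26} M. Corr\^ea, A. Massarenti, \emph{Log-conformal projective manifolds}, arXiv:2604.16215.

\bibitem[Dru21]{Dru21} S. Druel, \emph{Projectively flat log smooth pairs}, arXiv:2112.05449.

\bibitem[DLB22]{DLB22} S. Druel, F. Lo Bianco, \emph{Numerical characterization of some toric fiber bundles}, Math. Z. 300 (2022).

\bibitem[EG08]{EG08} E. Eriksen, T.~S. Gustavsen, \emph{Connections on modules over singularities of finite CM representation type}, J. Pure Appl. Algebra 212 (2008).

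\bibitem[EV86]{EV86} H. Esnault, E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).

\bibitem[GKKP11]{GKKP11} D. Greb, S. Kebekus, S.~J. Kov\'acs, T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus, T. Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[Had26]{Had26} Y. Hada, \emph{Optimal algebraic tangent cone of torsion-free sheaves via valuations}, arXiv:2602.01112.

\bibitem[JR15]{JR15} P. Jahnke, I. Radloff, \emph{Projective manifolds modeled after hyperquadrics}, arXiv:1502.07843.

\bibitem[KM92]{KM92} S. Katz, D.~R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).

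\bibitem[KN88]{KN88} R. Kobayashi, I. Naruki, \emph{Holomorphic conformal structures and uniformization of complex surfaces}, Math. Ann. 279 (1988).

\bibitem[KO82]{KO82} S. Kobayashi, T. Ochiai, \emph{Holomorphic structures modeled after hyperquadrics}, T\^ohoku Math. J. 34 (1982).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[LX20]{LX20} C. Li, C. Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. 22 (2020).

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Sim11]{Sim11} C. Simpson, \emph{Local systems on proper algebraic $V$-manifolds}, Pure Appl. Math. Q. 7 (2011).

\bibitem[Wah83]{Wah83} J. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983).

\bibitem[Ye94]{Ye94} Y.-G. Ye, \emph{Extremal rays and null geodesics on a complex conformal manifold}, Internat. J. Math. 5 (1994).

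\bibitem[Zha06]{Zha06} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
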